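# Moving noise through entangling gates: sharper upper bounds on fault tolerance thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Plenio and Virmani bounded fault tolerance thresholds from above by commuting noise around a circuit until several lots of it act in one place. Entangling gates are the obstacle to this method, and we give two ways past them. First, we show that depolarising noise on both sides of any two-qubit gate is exactly a random mixture of doubled noise on one side. Consequently no circuit of two-qubit gates can store a logical qubit when every qubit suffers depolarising noise $p\ge 1-\sqrt{2/3}\approx18.35\%$ per time step, even with measurements, fresh qubits and perfect classical control. The previous bounds were $26.05\%$ for Clifford-based computers, by classical simulation, and $1/3$ for general gates. Second, we rigorously include noise from the decoding circuit in teleportation state-injection. For every decoder, the noise sufficient for classical simulation with phase states falls from $3.69\%$ to $3.37\%$ per gate, and from $13.71\%$ to $12.11\%$ in Knill's model. For decoders that end in a parity check it falls to $3.12\%$ and $10.85\%$.

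---

The threshold theorem [1] guarantees that quantum computation survives weak enough noise, and explicit schemes give lower bounds on how much can be tolerated. Upper bounds are harder to obtain, because they must defeat every scheme in a class.

Two kinds of upper bound are known. A *classical* bound shows that the noisy circuit can be simulated efficiently. With perfect Clifford operations, $45.3\%$ depolarising noise on the remaining single-qubit gates suffices, and this is tight [2–4]. Plenio and Virmani [5] made the Clifford operations noisy too, and obtained $26.05\%$. For schemes such as Knill's [6], which teleport a non-Clifford state into a code, they obtained much smaller numbers. We know of no later improvement of their figures.

A *quantum* bound shows that the circuit cannot preserve information. For two-qubit gates without perfect classical control, Razborov [7] obtained $50\%$. Kempe, Regev, Unger and de Wolf [8] obtained $35.7\%$, or $29.3\%$ for CNOT circuits. With perfect classical control, Fawzi, Müller-Hermes and Shayeghi [9] obtained $1/3$ from the quantum capacity of one layer of noise. Ref. [10] refines this for schemes of limited space overhead. Smaller figures have been argued for restricted families of schemes and other noise models [11].

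The method of [5] stops where noise meets an entangling gate. For this reason its general bound collects noise only between consecutive entangling gates, and its injection bounds leave the interior of the decoder noiseless. Both limitations are raised there as open problems, and we address both.

Our main tool is an identity that moves depolarising noise through an arbitrary two-qubit gate. It gives a quantum bound of $18.35\%$, which applies in particular to Clifford-based computers. This bound requires noise on waiting qubits, as in [7, 9], whereas [5] does not. We then return to the exact models of [5] and lower nine of its eleven classical bounds, one of them for state resources only. Table I collects the results.

## Basic definitions and noise models

All systems are qubits. Compositions of maps are read from right to left.

- **Clifford operations.** These are CNOTs, single-qubit Clifford gates, and preparations and measurements in Pauli bases, chosen adaptively by an efficient classical controller. They can be simulated efficiently [12]. A preparation starts a wire and a measurement ends one. Each operation is a *location*.

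- **Resources.** A *state* resource is a directly prepared pure qubit. A *gate* resource is a single-qubit unitary applied to a Pauli eigenstate. A *phase* resource is one for which the resulting Bloch vector $(x,y,z)$ has $z=0$.

- **The octahedron.** A qubit with $|x|+|y|+|z|\le1$ is a mixture of Pauli eigenstates. Suppose noise maps $(x,y,z)$ to $(a_xx,a_yy,a_zz)$. By Cauchy–Schwarz, the resource becomes such a mixture if
$$a_x^2+a_y^2\le1\ \ \text{(phase resources)},\qquad a_x^2+a_y^2+a_z^2\le1\ \ \text{(all resources)}.\tag{1}$$

- **Flips.** For a Pauli product $P$, let $F_P(c)$ apply $P$ with probability $(1-c)/2$. It multiplies Pauli operators that anticommute with $P$ by $c$, and fixes the others. All flips commute, and $F_P(c)F_P(c')=F_P(cc')$.

- **Depolarising noise of strength $p$.** This is $D_\lambda(\rho)=\lambda\rho+(1-\lambda)\,\mathrm{tr}(\rho)\,I/2$, with $\lambda=1-p$.

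- **Knill's model.** A preparation yields the orthogonal state with probability $4\gamma/15$, and a measurement outcome is flipped with the same probability. A single-qubit gate is followed by each of $X,Y,Z$ with probability $4\gamma/15$. A CNOT is followed by each non-identity Pauli product with probability $\gamma/15$. We take $\gamma\le3/4$.

- **Error-per-gate (EPG) noise.** Each location fails independently with probability at most $p$. An adversary chooses in advance what a failed location does to its own qubits.

- **Extendibility.** A channel is *$N$-extendible* if it equals each of the $N$ marginals of some channel with $N$ outputs.

## The basic idea

Let $\Phi$ be a two-qubit unitary gate, and let $A=D_\lambda\otimes D_\lambda$. In a noisy circuit the gate appears as $A\Phi A$. We would like both lots of noise on the same side, but $A$ does not commute with $\Phi$.

Write $|P|$ for the number of non-identity factors in a Pauli product $P$. Let $\Phi_{PQ}$ be the coefficient of $P$ in $\Phi(Q)$. Since $A(P)=\lambda^{|P|}P$,
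$$(A\Phi A)_{PQ}=\lambda^{|P|+|Q|}\,\Phi_{PQ}.$$
A unitary gate fixes the identity and preserves the trace. On two qubits every other Pauli product has weight 1 or 2. Hence
$$\Phi_{PQ}\ne0\quad\Longrightarrow\quad\big||P|-|Q|\big|\le1.\tag{2}$$
Property (2) also holds trivially for every linear map on one qubit. What follows therefore covers such maps too, with $A=D_\lambda$.

Suppose we toss a fair coin and put both lots of noise on the side it selects. This multiplies $\Phi_{PQ}$ by $\tfrac12(\lambda^{2|P|}+\lambda^{2|Q|})$, which is correct when the weights are equal. When they differ by one, we need an additional factor
$$r=\frac{2\lambda}{1+\lambda^2}\le1 .$$

The spin flip [13] supplies this factor. On $k$ qubits let $\Theta(\rho)=Y^{\otimes k}\rho^{T}Y^{\otimes k}$, so that $\Theta(P)=(-1)^{|P|}P$. Although $\Theta$ is not completely positive, $\tilde\Phi=\Theta\Phi\Theta$ is. If $\Phi$ has Kraus operators $K$, then $\tilde\Phi$ has Kraus operators $Y^{\otimes k}\bar KY^{\otimes k}$. Moreover
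$$\tilde\Phi_{PQ}=(-1)^{|P|+|Q|}\Phi_{PQ}.$$
Define
$$\Phi^\star=\frac{1+r}{2}\,\Phi+\frac{1-r}{2}\,\tilde\Phi .$$
Then $\Phi^\star_{PQ}=\Phi_{PQ}$ for equal weights, and $\Phi^\star_{PQ}=r\Phi_{PQ}$ for weights differing by one. For weights $w$ and $w+1$ we have $\tfrac r2(\lambda^{2w}+\lambda^{2w+2})=\lambda^{2w+1}$. By (2) there are no other cases, so we have proved the following.

**Lemma.** *If $\Phi$ is a two-qubit unitary gate or a completely positive map on one qubit, then*
$$A\,\Phi\,A=\tfrac12\,A^2\,\Phi^\star+\tfrac12\,\Phi^\star A^2 .\tag{3}$$

For a unitary gate, $\Phi^\star$ is a mixture of two unitary gates. For an instrument $\{\Phi_x\}$ with classical outcome $x$, the family $\{\Phi_x^\star\}$ is again an instrument, because $\Theta$ preserves the trace. Both terms of (3) are thus physical operations, and in each one every wire carries $D_{\lambda^2}$ on the same side.

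## Depolarising thresholds for arbitrary two-qubit gates

Consider any number of qubits, together with a noiseless classical record. In one *step* the qubits are divided into pairs and singles. Each pair undergoes an arbitrary unitary. Each single undergoes an arbitrary instrument, such as a gate, a measurement, a reset to any state, or the identity. Outcomes are added to the record. All choices may depend on the earlier record through unlimited, possibly randomised, classical computation.

A *memory of length $T$* consists of:

1. an arbitrary noiseless encoder;
2. $T$ noise layers $\mathcal N$, each applying $D_\lambda$ to every qubit, separated by steps $L_1,\dots,L_{T-1}$;
3. an arbitrary noiseless decoder, which may read the record.

This is the model of [9] with the operations restricted to these elementary ones. As there, we require a fault tolerant scheme to be able at least to implement the logical identity.

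We use four elementary facts about extendibility.

(a) Tensor products and mixtures of $N$-extendible channels are $N$-extendible.

(b) Classical data can be copied to every output. Classical outputs and classical control therefore preserve $N$-extendibility.

(c) Composing with any channel, on either side, preserves $N$-extendibility.

(d) The composition of an $N$-extendible and an $N'$-extendible channel is $NN'$-extendible. To see this, apply the second extension to each output of the first.

Now suppose that $\lambda^2\le2/3$. The universal cloner has both marginals equal to $D_{2/3}$ [14]. By (c), $D_{\lambda^2}$ is 2-extendible, and by (a) so is $A^2$. By (b) and (c), both terms of (3) are 2-extendible, with any outcome counted as part of the output. Hence so is their mixture.

For a fixed earlier record, the block $\mathcal NL_t\mathcal N$ is a tensor product of maps of the form (3). By (a) and (b), the block is 2-extendible as a channel on the qubits and the record together.

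The memory contains $\lfloor T/2\rfloor$ disjoint blocks, namely $\mathcal NL_1\mathcal N$, $\mathcal NL_3\mathcal N$, and so on. By (c) and (d), the whole memory, including encoder and decoder, is $N$-extendible with $N=2^{\lfloor T/2\rfloor}$.

It remains to apply the standard limit on cloning [15], which we rederive. Store one half of a singlet, and call the other half $R$. The entanglement fidelity $F$ is the overlap of the final state with the singlet. In the extension, each of the $N$ output qubits has this same overlap with $R$.

The singlet projector on $R$ and output $i$ is $\tfrac14-\mathbf S_R\cdot\mathbf S_i$, where $\mathbf S$ denotes spin. Let $\mathbf S_{\rm tot}=\sum_i\mathbf S_i$. On total spin $s\le N/2$, the eigenvalues of $\mathbf S_R\cdot\mathbf S_{\rm tot}$ are at least $-(s+1)/2$. Therefore
$$NF=\frac N4-\langle\mathbf S_R\cdot\mathbf S_{\rm tot}\rangle\le\frac{N+1}{2}.$$

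**Theorem 1.** *If $p\ge1-\sqrt{2/3}\approx18.35\%$, every memory of length $T$ stores a qubit with entanglement fidelity*
$$F\le\frac12+2^{-\lfloor T/2\rfloor-1},\tag{4}$$
*whatever the number of physical qubits.*

Fidelity $1/2$ can be reached by measuring the qubit and keeping the result. The memory therefore loses its advantage over a classical one exponentially fast.

For $T=2$ the condition on $p$ is sharp. An idle qubit has $F=(1+3\lambda^2)/4$, which violates (4) as soon as $\lambda^2>2/3$.

No capacity argument about a single noise layer could give Theorem 1. At $p=18.35\%$ the quantum capacity $Q(D_\lambda)$ still exceeds $0.2$, by the hashing bound [16].

The lemma also gives a bound at every noise level. Take a memory with $T\ge2$ on $m$ qubits, and let a sender and a receiver simulate it as follows.

1. The sender encodes and tosses the coins in (3) for the first block.
2. She performs the operations whose noise comes afterwards.
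3. She sends each qubit through $D_{\lambda^2}$, and sends the coins and the record classically.
4. The receiver performs everything else.

This is a code for $m$ uses of $D_{\lambda^2}$ with the same fidelity as the memory. Forward classical communication does not increase quantum capacity [16].

**Corollary.** *A family of memories of length at least 2, with fidelity tending to one, stores asymptotically at most $Q(D_{\lambda^2})$ logical qubits per physical qubit.*

For unrestricted operations, the corresponding bound in [9] is $Q(D_\lambda)$.

## An EPG bound for any Clifford circuit with phase states

We now turn to classical bounds, in the models of [5]. Consider any adaptive Clifford circuit supplied with phase states. Under EPG noise, [5] obtained $10.41\%$ by attacking each resource at its preparation and at one neighbouring location. One more location can always be used.

Put $t=1-\sqrt{1-p}$. As in [5], a location may attack each of its inputs independently with probability $t$, since $1-(1-t)^2=p$. We attack each resource qubit three times.

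1. Its preparation yields the orthogonal state with probability $p$.
2. On entering its first location, it is replaced by that orthogonal state with probability $t$.
3. On entering its second location, it suffers a Pauli error $B$ with probability $t$.

The choice of $B$ depends on the first location. We take $B=Z$ if the qubit was the control of a CNOT, and $B=X$ if it was the target. If it underwent a single-qubit Clifford gate $C$, we take $B=CZC^\dagger$. If the first location is a measurement, the qubit is still unentangled and we sample the outcome directly.

Nothing touches the qubit between its first and second locations. The third attack can therefore be moved back through the first location, where it becomes an $X$ or $Z$ flip on the resource alone. If the qubit has no second location, adding this flip changes no outcome.

The first two attacks multiply the Bloch vector by $2(1-p)^{3/2}-1$. The third multiplies at least one of $x,y$ by $1-2t=2\sqrt{1-p}-1$. Condition (1) holds if
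$$\big(2(1-p)^{3/2}-1\big)^2\Big(1+\big(2\sqrt{1-p}-1\big)^2\Big)\le1.\tag{5}$$
The simulator waits until a resource's first location is known, and then substitutes a suitably sampled Pauli eigenstate. At $p=0.0888$ the left side of (5) is below $0.9992$.

**Theorem 2.** *There is EPG noise of strength $8.88\%$ under which every adaptive Clifford circuit with phase states can be simulated efficiently.*

## Teleportation state-injection with a noisy decoder

In teleportation state-injection, a Clifford circuit prepares an encoded Bell pair and decodes one half onto a physical qubit $b$, possibly with postselection. A CNOT is then applied from the resource qubit to $b$. Finally the resource is measured in $X$, and $b$ in $Z$.

We assume that resources enter only in this way, and that different injections have separate preparation circuits. The gates of each such circuit are fixed before it runs. Its outcomes may be used for Pauli frame updates and for rejecting the attempt. The code and decoder are otherwise arbitrary.

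The final CNOT and measurements determine $XX$ and $ZZ$ on the two qubits. This gives the rules used in [5]:

- A Pauli error on $b$ before this CNOT is equivalent to the same error on the resource.
- A flipped $X$ outcome is equivalent to a $Z$ error on the resource.
- A flipped $Z$ outcome is equivalent to an $X$ error on the resource.

Postselection makes general decoder errors hard to handle. We avoid this by using only errors that change no measurement outcome in the decoder. Counting such errors is familiar from leading-order estimates of injection fidelity [17]. Here we extract them as exact independent factors of the noise.

If the wire of $b$ meets no CNOT before the injection, then $b$ is unentangled and the injection can be sampled directly. Otherwise let $g$ be the last such CNOT, and let $a$ be its other qubit. Set $B=Z$ if $b$ is the control of $g$, and $B=X$ if $b$ is the target. Two kinds of error are invisible in every decoder.

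(i) Any Pauli error on $b$ just after $g$.

(ii) The error $B$ on $b$ just before $g$, because it commutes with $g$.

We say that the decoder *ends in a parity check* if $a$ is measured in the basis $B$ directly after $g$, and the two inputs of $g$ come from different locations. Two more kinds of error are then invisible.

(iii) An error of type (i) accompanied by $B$ on $a$, which the measurement absorbs.

(iv) The error $B$ on $a$ just before $g$. The gate turns it into $B_aB_b$, which is of type (iii).

Single-qubit Clifford gates after $g$ only permute the Pauli operators. Errors of types (i) and (iii) can therefore reach the resource as any of $X,Y,Z$. Errors of types (ii) and (iv) reach it as one fixed Pauli operator $W$, determined by the decoder.

Put $j=1$ for an arbitrary decoder, and $j=2$ for one that ends in a parity check. There are then $j$ distinct locations feeding $g$ that can produce the error $W$. Put $n=1$ for state resources and $n=2$ for gate resources.

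## Bounds for Knill's noise model

Write $\eta=1-16\gamma/15$ and $\nu=1-8\gamma/15$. The noise outside the decoder acts as follows.

- The preparation of the resource shrinks its Bloch vector by $\nu$.
- The Bell measurement CNOT shrinks it by $\eta$, and so does the resource gate if there is one.
- The two measurements contribute $F_Z(\nu)F_X(\nu)$.

As in [5], the total is
$$(a_x,a_y,a_z)=\eta^n\nu^2\,(1,\nu,1).\tag{6}$$

Inside the decoder we use the standard factorisation of depolarising noise into independent flips [18]. Each non-identity two-qubit Pauli operator anticommutes with 8 of the 15. The noise after a CNOT is therefore exactly
$$\prod_{P\ne II}F_P(\eta^{1/8}).$$
Likewise, the noise after a single-qubit gate is $F_X(\eta^{1/2})F_Y(\eta^{1/2})F_Z(\eta^{1/2})$.

It follows that every gate supplies an independent factor $F_B(\eta^{1/8})$ on any chosen output, with Pauli noise left over. So does every Pauli preparation:

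- If the prepared state is an eigenstate of $B$, the flip acts trivially and can be inserted freely.
- Otherwise the preparation noise is $F_B(\nu)$, and $\nu\le\eta^{1/8}$. This inequality reads $(1-u)^8\le1-2u$ with $u=8\gamma/15$. It holds on $[0,0.4]$ by convexity, since it holds at both ends.

Let $\kappa=\eta^{j/4}$. From $g$ we take the $3j$ flips of types (i) and (iii). Each of $X,Y,Z$ arises from $j$ of them, so together they shrink the whole Bloch vector by $\eta^{2j/8}=\kappa$. From the $j$ preceding locations we take $F_W(\eta^{j/8})=F_W(\sqrt\kappa)$.

These flips are independent of all the remaining noise and affect no decoder outcome. We may therefore remove them from the decoder and apply them to the resource, whether or not the attempt is accepted. What remains is a Clifford circuit with Pauli noise.

Combining them with (6), the squared factors are $\eta^{2n}\nu^4\kappa^2(1,\nu^2,1)$, with a further $\kappa$ on the two axes other than $W$. Since
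$$(1+\kappa\nu^2)-(\kappa+\nu^2)=(1-\kappa)(1-\nu^2)\ge0,$$
both sums in (1) are largest for $W=X$. We obtain the following.

**Theorem 3.** *Under Knill's noise, a teleportation state-injection scheme can be simulated efficiently if*
$$\eta^{2n}\nu^4\kappa^2\,(1+\kappa\nu^2)\le1\qquad\text{(phase resources)},\tag{7}$$
$$\eta^{2n}\nu^4\kappa^2\,(1+\kappa+\kappa\nu^2)\le1\qquad\text{(all resources)}.\tag{8}$$

The left sides decrease with $\gamma$, and setting $j=0$ reproduces the values in [5]. As an example, take $n=j=1$ and $\gamma=0.1211$. Then (7) reads $0.54181\times1.84526<1$.

## Bounds for EPG noise

Let $\psi$ be the ideal resource state, and let $\psi^\perp$ be orthogonal to it. Following [5], we attack the resource at its preparation, at its gate if there is one, and at the input of the Bell measurement CNOT. Each failure is chosen so that the resource enters that CNOT as $\psi^\perp$. These $n+1$ locations shrink the Bloch vector by
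$$h=2(1-p)^{n+1}-1 .$$

Let $s=1-2p$. Failures of the two measurements flip their outcomes, giving $F_Z(s)F_X(s)$. By (i), a failure of $g$ can supply any Pauli error we choose. We choose $Z$ for phase resources and $Y$ for general resources. The $j$ preceding locations supply $F_W(s^j)$. All these locations are distinct, so each fails with probability $p$.

For phase resources, the squared factors on $x$ and $y$ are $h^2s^4(1,s^2)$ before the $W$ flips. Their sum after those flips is largest for $W=X$. For general resources all three squared factors equal $h^2s^4$, and the $W$ flips multiply two of them by $s^{2j}$.

**Theorem 4.** *There is EPG noise of strength $p$ under which a teleportation state-injection scheme can be simulated efficiently, provided that*
$$h^2s^4\,(1+s^{2+2j})\le1\qquad\text{(phase resources)},\tag{9}$$
$$h^2s^4\,(1+2s^{2j})\le1\qquad\text{(all resources)}.\tag{10}$$

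For $n=j=1$ and $p=0.0337$, inequality (9) reads $0.56924\times1.75646<1$. Any larger error rate is also covered, since the adversary need not use all of it.

**Table I.** Upper bounds, in per cent. The first entry is a quantum bound with noise on waiting qubits, and it holds for arbitrary two-qubit gates. All the others are classical bounds in the models of [5]. They are rounded up, and each can be checked by one substitution into (5) or (7)–(10).

| Resources | Method | Noise | Ref. [5] | This work | Decoder ending in a parity check |
|---|---|---|---|---|---|
| all gates | any | depolarising | 26.05 | **18.35** | – |
| phase states | any | EPG | 10.41 | **8.88** | – |
| phase states | injection | Knill | 13.71 | **12.11** | **10.85** |
| phase gates | injection | Knill | 9.59 | **8.79** | **8.11** |
| all states | injection | Knill | 21.78 | **19.05** | **16.94** |
| all gates | injection | Knill | 15.19 | **13.83** | **12.69** |
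| phase states | injection | EPG | 3.69 | **3.37** | **3.12** |
| phase gates | injection | EPG | 3.01 | **2.79** | **2.61** |
| all states | injection | EPG | 6.31 | **5.51** | **4.93** |
| all gates | injection | EPG | 5.03 | **4.52** | **4.12** |

## Discussion, caveats and conclusion

Noise can be collected across entangling gates in two exact ways. Equation (3) works for every two-qubit gate, at the cost of a random choice of side. Invisible flips work in every Clifford decoder, whatever postselection it uses.

Theorem 1 is not a classical simulation. It rules out protecting a logical qubit, and it needs no complexity assumption and no Clifford structure. It does need noise on waiting qubits, since a noiseless wire is a perfect memory. That additional noise would not improve the $26.05\%$ argument of [5], because a circuit need not contain waiting qubits. For classical simulation under depolarising noise, $26.05\%$ remains the best bound we know. We also leave unchanged the dephasing bound of [5] and its general EPG bound for phase gates.

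The restriction to elementary operations enters Theorem 1 through (2), and some such restriction is necessary. Unrestricted steps could decode and re-encode a good code after every noise layer. They would then succeed at $18.35\%$, where the capacity is positive.

Theorems 3 and 4 use at most three decoder locations, and we do not claim that their constants are optimal. The toy calculation in [5] suggests $9.29\%$ for one decoder and one phase state. It assumes a particular form for the noise entering that decoder, so it is an estimate rather than a bound. Particular decoders may have further invisible errors, and these can be added as further factors in (7)–(10).

The most natural next question is whether three noise layers can be merged as two were in (3). That would lower Theorem 1 to $1-(2/3)^{1/3}\approx12.6\%$. Our argument does not reach this, because adjacent gates would compete for the noise on the wire between them.
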